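# A short proof of the Bombieri–Vinogradov theorem for exponential sums over products of k primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Bazin's Bombieri–Vinogradov theorem for exponential sums over integers with exactly $k$ prime factors, in its full range and uniformly in $k$. The only substantial inputs are the large sieve, the Pólya–Vinogradov inequality and the Siegel–Walfisz theorem for primes.

## 1. Introduction

Write $e(u)=\exp(2\pi iu)$, and let $\Omega(n)$ be the number of prime factors of $n$, counted with multiplicity.

**Theorem.** *Let $C>0$ and $B=3C+39$. Suppose that $x\ge3$ and*
$$1\le Q\le x^{1/3}(\log x)^{-B},\qquad 0\le\theta\le Q^{-3}(\log x)^{-B}.$$
*Let $f(n)=1_{\Omega(n)=k}$ with $k\ge1$ arbitrary, or let $f(n)=z^{\Omega(n)}$ with $|z|=1$. Then*
$$\sum_{q\le Q}\max_{(a,q)=1}\max_{|\lambda|\le\theta}\Bigg|\sum_{n\le x}f(n)e\Big(\Big(\frac aq+\lambda\Big)n\Big)-\frac1{\phi(q)}\sum_{st=q}\mu(s)\,t\sum_{\substack{n\le x\\ t\mid n}}f(n)e(\lambda n)\Bigg|\ll_C\frac{x}{(\log x)^C}.\tag{1}$$

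### Previous results

The case $k=1$ is due to Liu and Zhan [9], who built on Vaughan's method [11]. Wolke and Zhan [12] proved the analogue for arithmetic progressions with general $k$. Yao [13] stated (1) for products of $k$ primes, using zero-density estimates. Bazin [1, §1.2] points out that this argument appears to stop at about $Q=x^{0.3294}$.

Bazin [1, Theorem 2] proved (1) for $1\le k\le(2-\varepsilon)\log\log x$ and some $B=B(C)$. To my knowledge, that is the only previous proof in the full range of $Q$.

### What is new

The contribution of this note is a simpler proof. The explicit $B$ and the unrestricted $k$ are by-products. There are three simplifications.

1. **No separate minor-arc argument.** For small conductors, [1, Lemma 7] combines rational approximation with results of Dupain–Hall–Tenenbaum, Granville–Lamzouri [5] and Vinogradov. We use none of these. Our bilinear estimate gains from a large value of $|\lambda|x$ just as it gains from a large conductor. The remaining case follows directly from Siegel–Walfisz for primes.

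2. **No theorem on multiple convolutions.** In [1], $f$ is expanded into convolutions of up to five functions. These are dissected and regrouped by a general theorem [1, Theorem 8]. We observe instead that $f$ equals a short divisor sum on the integers that have a large prime factor. This gives the Type I and Type II sums directly, by identity (7) below.

3. **No oscillatory integral estimates or truncated Perron formula.** The factor $e(\lambda n)$ is handled by an exact Gamma integral, whose kernel has an explicit absolute value.

The general plan, a reduction to characters followed by Type I and Type II estimates, is that of [1, 9, 11]. The character expansion in Step 1 is Bazin's, with a shorter derivation. Passing through $z^{\Omega(n)}$ is Selberg's device, and the Gamma integral was used in this way by Hardy and Littlewood [7]. The factorisation of smooth numbers in Step 4 is standard; see [1, 3, 6, 8]. Identity (7) is related to the identities in [1, §3] and [3].

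## 2. Standard tools

We write $*$ for Dirichlet convolution, $\tau=1*1$ and $\tau_3=1*1*1$. The largest and smallest prime factors of $n$ are $P^+(n)$ and $P^-(n)$, with $P^+(1)=1$. A starred sum runs over primitive characters.

**Gauss sums** [2, Ch. 9]. For $\chi$ primitive modulo $r$ and every integer $n$,
$$\sum_{h\bmod r}\bar\chi(h)e(hn/r)=\chi(n)G(\bar\chi),\qquad |G(\bar\chi)|=\sqrt r.$$

**Pólya–Vinogradov** [2, Ch. 23]. For $\chi$ non-principal modulo $r$, we have $\sum_{n\le u}\chi(n)\ll\sqrt r\log r$.

**Siegel–Walfisz** [2, Ch. 22]. For $A>0$, $v\ge2$ and $\chi$ non-principal of modulus at most $(\log v)^A$, we have $\sum_{p\le v}\chi(p)\ll_A v(\log v)^{-A}$.

**The large sieve**, in Gallagher's form ([4]; [10, Theorem 7.1]). For $R,U,N\ge1$ and complex numbers $u_n$,
$$\sum_{r\le R}\ \sum_{\chi\bmod r}^{*}\int_{-U}^{U}\Big|\sum_{n\le N}u_n\chi(n)n^{-iv}\Big|^2dv\ll(N+R^2U)\sum_{n\le N}|u_n|^2.$$

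**The Gamma integral.** For $\operatorname{Re}u>0$, writing $\rho=\frac12+iv$,
$$\exp(-u)=\frac1{2\pi}\int_{\mathbb R}\Gamma(\rho)u^{-\rho}\,dv,\qquad|\Gamma(\rho)|^2=\frac{\pi}{\cosh\pi v}.\tag{2}$$

**Separating an inequality.** Let $X\ge2$ and $D(\xi)=\sum_{0\le j\le X}e(-j\xi)$. For integers $1\le u,v\le X$, orthogonality and the geometric series bound give
$$1_{u\le v}=\int_0^1D(\xi)e(-\xi u)e(\xi v)\,d\xi,\qquad\int_0^1|D(\xi)|\,d\xi\ll\log X.\tag{3}$$

## 3. Proof of the theorem

Implied constants depend at most on $C$, and we may assume that $x$ is large. Put
$$L=\log x,\qquad K=L^{C+13},\qquad\text{so that } L^B=K^3.$$
Since $1_{\Omega(n)=k}=\int_0^1e(\xi)^{\Omega(n)}e(-k\xi)\,d\xi$, the triangle inequality reduces us to $f(n)=z^{\Omega(n)}$ with $|z|=1$. This function is completely multiplicative.

### Step 1. Reduction to primitive characters

For $(a,q)=1$ and every integer $n$, orthogonality gives
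$$e(an/q)=\frac1{\phi(q)}\sum_{\psi\bmod q}\psi(a)\sum_{b\bmod q}\bar\psi(b)e(bn/q).$$
If $\psi$ is induced by the primitive character $\chi$ modulo $r$, then $\psi(b)=\chi(b)\sum_{s\mid(b,q/r)}\mu(s)$. Writing $b=sh$, the sum over $b$ becomes
$$\sum_{st=q/r}\mu(s)\bar\chi(s)\sum_{h\bmod rt}\bar\chi(h)e\Big(\frac{hn}{rt}\Big)=G(\bar\chi)\sum_{\substack{st=q/r\\ t\mid n}}\mu(s)\bar\chi(s)\,t\,\chi(n/t).$$
Here we first summed $h$ over each residue class modulo $r$, which produces the factor $t\,1_{t\mid n}$.

The principal character ($r=1$) gives exactly the term subtracted in (1). In the other terms replace $n$ by $tn$, and use $f(tn)=f(t)f(n)$. Since $\phi(q)\gg q/L$, each coefficient has size at most $t\sqrt r/\phi(q)\ll L/(s\sqrt r)$. Summing over $s$, we find that the left side of (1) is
$$\ll L^2\sum_{t\le Q}\ \sum_{1<r\le Q/t}\frac1{\sqrt r}\sum_{\chi\bmod r}^{*}\ \max_{|\lambda|\le\theta t}\Big|\sum_{n\le x/t}f(n)\chi(n)e(\lambda n)\Big|.\tag{4}$$

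Fix $t$ and put $X=x/t$, so that $x^{2/3}\le X\le x$. For each $\chi$ choose $\lambda_\chi$ attaining the maximum, and set
$$w_\chi=1-2\pi i\lambda_\chi X.$$
Sort the characters into classes according to
$$R\le r<2R,\qquad T\le|w_\chi|<2T,\qquad R,T\in\{1,2,4,\dots\}.$$
A non-empty class has $R\le Q/t$ and $T\le1+2\pi\theta x$. The hypotheses on $Q$ and $\theta$ therefore give
$$R\le X^{1/3}K^{-3},\qquad R^3T\ll XK^{-3}.\tag{5}$$
In particular, there are $O(L^2)$ non-empty classes.

Fix one class $\mathcal X$. It contains $O(R^2)$ characters, all non-principal. Define a seminorm on arithmetic functions by
$$\|h\|=R^{-1/2}\sum_{\chi\in\mathcal X}\Big|\sum_{n\le X}h(n)\chi(n)e(\lambda_\chi n)\Big|.$$
It suffices to prove
$$\|f\|\ll XL^8/K,\tag{6}$$
since (4) is then $\ll L^{12}K^{-1}\sum_{t\le Q}x/t\ll xL^{-C}$.

Note that $2\pi|\lambda_\chi|X\le2T$. So removing a factor $e(\lambda_\chi dn)$ from a sum over $n\le X/d$ by partial summation costs a factor $O(T)$.

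### Step 2. The case $RT<K^2$

Put $W=\exp(\sqrt L)$ and $\eta=1/\sqrt L$. Since $p^\eta<3$ for $p\le W$, Rankin's trick bounds the number of $n\le X$ with $P^+(n)\le W$ by
$$X^{1-\eta}\prod_{p\le W}(1-p^{\eta-1})^{-1}\ll X\exp\big(-\tfrac23\sqrt L\big)L^{O(1)}\ll XK^{-5}.$$
Write every other $n$ as $mp$ with $p=P^+(n)$. For $u\le X$ and $\chi\in\mathcal X$, we obtain
$$\sum_{n\le u}f(n)\chi(n)=z\sum_{m\le u/W}f(m)\chi(m)\sum_{\substack{W<p\le u/m\\ p\ge P^+(m)}}\chi(p)+O(XK^{-5}).$$

Apply Siegel–Walfisz with $A=10(C+13)$. For $v\ge W$ we have $(\log v)^A\ge K^5>2R$, so the inner sum is $\ll(X/m)K^{-5}$. The whole expression is thus $\ll XLK^{-5}$. Partial summation gives
$$\|f\|\ll R^{3/2}T\cdot XLK^{-5}\le XL/K,$$
which proves (6) in this case.

### Step 3. Type I and Type II estimates

From now on assume that $RT\ge K^2$. Put
$$y=RK^2,\qquad Y=X/y.$$
By (5) we have $1\le y\le X^{1/3}$, and so $y\le y^2\le Y$.

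**Lemma 1.** *If $c$ is supported on $[1,y]$ and $|c|\le\tau$, then $\|c*1\|\ll XL^2/K$.*

*Proof.* Pólya–Vinogradov and partial summation give $\sum_{n\le X/d}\chi(n)e(\lambda_\chi dn)\ll TR^{1/2}L$. Also $\sum_{d\le y}\tau(d)\ll yL$. Hence, by (5),
$$\|c*1\|\ll R^{3/2}\cdot yL\cdot TR^{1/2}L=K^2R^3TL^2\ll XL^2/K.\qquad\square$$

**Lemma 2.** *If $\alpha$ and $\beta$ are supported on $[1,Y]$, with $|\alpha|\le1$ and $|\beta|\le\tau_3$, then $\|\alpha*\beta\|\ll XL^7/K$.*

*Proof.* Split the variable $m$ of $\alpha$ into $O(L)$ ranges $M\le m<2M$, with $1\le M\le Y$. In each range, the variable $n$ of $\beta$ may be restricted to $n\le N:=\min(Y,X/M)$. Write
$$1_{mn\le X}\,e(\lambda_\chi mn)=1_{m\le\lfloor X/n\rfloor}\cdot\exp(mn/X)\cdot\exp(-w_\chi mn/X).$$

The first two factors on the right do not depend on $\chi$. We separate $m$ from $n$ in the first by (3), at a cost $O(L)$. We do the same in the second, at a cost $O(1)$, by
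$$\exp(mn/X)=\sum_{j\ge0}\frac{2^j}{j!}\Big(\frac m{2M}\Big)^j\Big(\frac{nM}X\Big)^j.$$
These operations only multiply $\alpha(m)$ and $\beta(n)$ by factors of modulus at most 1. It therefore suffices to show, for all $\alpha,\beta$ as in the lemma, that
$$S:=R^{-1/2}\sum_{\chi\in\mathcal X}\Big|\sum_{M\le m<2M}\ \sum_{n\le N}\alpha(m)\beta(n)\chi(mn)\exp(-w_\chi mn/X)\Big|\ll XL^5/K.$$

Since $\operatorname{Re}w_\chi=1$, we have
$$\frac\pi2-|\arg w_\chi|\ge\cos(\arg w_\chi)=\frac1{|w_\chi|}>\frac1{2T}.$$
With $\rho=\frac12+iv$, the second formula in (2) then gives
$$|\Gamma(\rho)w_\chi^{-\rho}|\ll|w_\chi|^{-1/2}\exp\Big(-\frac\pi2|v|+v\arg w_\chi\Big)\le T^{-1/2}\exp\Big(-\frac{|v|}{2T}\Big).$$
By the first formula in (2),
$$S\ll\Big(\frac X{RT}\Big)^{1/2}\int_{\mathbb R}\exp\Big(-\frac{|v|}{2T}\Big)\sum_{\chi\in\mathcal X}\Big|\sum_{M\le m<2M}\frac{\alpha(m)\chi(m)}{m^\rho}\Big|\,\Big|\sum_{n\le N}\frac{\beta(n)\chi(n)}{n^\rho}\Big|\,dv.$$

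We have $\sum_{M\le m<2M}1/m\ll1$ and $\sum_{n\le N}\tau_3(n)^2/n\ll L^9$. By Cauchy–Schwarz and the large sieve with $U=jT$, the range $(j-1)T\le|v|\le jT$ contributes
$$\ll j\exp(-j/2)\,L^5(M+R^2T)^{1/2}(N+R^2T)^{1/2}$$
to the integral. Sum over $j\ge1$, and use $MN\le X$ and $M,N\le X/y$. This gives
$$S\ll XL^5\Big(\frac1{RT}+\frac Ry+\frac{R^3T}X\Big)^{1/2}.$$
The three terms in the bracket are $O(K^{-2})$, by the assumption $RT\ge K^2$, the definition of $y$, and (5) respectively. $\square$

### Step 4. Decomposing $f$

Let $E$ be the indicator function of the integers with $P^+(n)\le Y$, and put
$$c(d)=z\,(\mu*f)(d)\,1_{d\le y}.$$
Then $|c|\le\tau$. We claim that
$$f=c*1+fE-c*E\qquad\text{on }[1,X].\tag{7}$$

If $E(n)=1$, then $(c*E)(n)=(c*1)(n)$, and (7) is clear. Otherwise $n=pm$ with $p>Y$ prime and $m<y$. As $p>y$, the divisors $d\le y$ of $n$ are exactly the divisors of $m$. Hence $(fE)(n)=(c*E)(n)=0$, while
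$$(c*1)(n)=z\sum_{d\mid m}(\mu*f)(d)=zf(m)=f(n).$$
This proves (7).

Lemma 1 handles $c*1$. The other two terms in (7) have the form $\gamma*(gE)$, where $g$ is completely multiplicative with $|g|\le1$, and $\gamma$ is supported on $[1,y]$ with $|\gamma|\le\tau$. Indeed, take $(\gamma,g)=(1_{\{1\}},f)$ and $(\gamma,g)=(c,1)$. It remains to bound $\|\gamma*(gE)\|$.

Let
$$\mathcal M=\{m>y:\ E(m)=1,\ m/P^-(m)\le y\}.$$
Then $\mathcal M\subset(y,Y]$. For a prime $m\in\mathcal M$, this holds because $E(m)=1$. A composite $m\in\mathcal M$ has $P^-(m)\le m/P^-(m)\le y$, so $m\le y^2\le Y$.

Given $n>y$ with $E(n)=1$, multiply its prime factors together in non-increasing order until the product first exceeds $y$. This gives the unique factorisation $n=ml$ with $m\in\mathcal M$ and $P^+(l)\le P^-(m)$. Conversely, every such product satisfies $ml>y$ and $E(ml)=1$. Applying (3) to the condition $P^+(l)\le P^-(m)$, we get
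$$gE=g1_{[1,y]}+\int_0^1D(\xi)\,(\alpha_\xi*\beta_\xi)\,d\xi\qquad\text{on }[1,X],$$
where
$$\alpha_\xi(m)=1_{\mathcal M}(m)g(m)e(\xi P^-(m)),\qquad\beta_\xi(l)=g(l)e(-\xi P^+(l)).$$
Therefore
$$\|\gamma*(gE)\|\le\|(g1_{[1,y]})*\gamma\|+\int_0^1|D(\xi)|\,\|\alpha_\xi*(\beta_\xi*\gamma)\|\,d\xi.$$

Lemma 2 applies directly to the first term. In the second, $|\beta_\xi*\gamma|\le\tau_3$. Since $\alpha_\xi$ is supported on $(y,Y]$, truncating $\beta_\xi*\gamma$ to $[1,Y]$ does not change the convolution on $[1,X]$. So Lemma 2 applies there too, and
$$\|\gamma*(gE)\|\ll XL^8/K.$$
With (7) and Lemma 1, this proves (6), and hence the theorem. $\blacksquare$
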